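# The sharp convergence exponent for space-time Markov chain approximations of general diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostakis, Lejay and Villemonais proved that the space-time Markov chain approximation of a one-dimensional diffusion converges, in the $p$-Wasserstein distance on path space, at every rate below $\frac14\wedge\frac1p$ in the grid size $|\mathbf g|_X$. For the same scheme and under the same hypothesis, we prove every rate below $\frac12$, for all $p<\infty$. No regularity of the speed measure is needed. The exponent $\frac12$ cannot be improved for any diffusion.

## 1. Results

Let $X$ be a regular diffusion on natural scale in an open interval $\mathbb I$ with inaccessible endpoints, started at $x$. Absorbing and reflecting endpoints are treated at the end of Section 7. The speed measure $m$ is normalised so that Brownian motion has $m(dy)=2\,dy$. As in [1], we assume
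$$m(dy)\ge \frac{k_1}{1+y^2}\,dy\quad\text{on }\mathbb I,\qquad k_1>0. \tag{1}$$

A *covering grid* $\mathbf g$ is a locally finite subset of $\mathbb I$ whose cells cover $\mathbb I$. A *cell* is the open interval between the two neighbours of a grid point. Put $|\mathbf g|=\sup|c|$ and $|\mathbf g|_X=\sup |c|\,m(c)$, with suprema over cells.

Let $Y_0,Y_1,\dots$ be the successive grid points visited by $X$, without immediate repetitions, and let $\tau_0<\tau_1<\dots$ be the times of these visits. The *space-time Markov chain approximation* (STMCA) is
$$\widetilde X_t=Y_i\ \text{ on }[\bar\tau_i,\bar\tau_{i+1}),\qquad \bar\tau_0=0,\quad \bar\tau_{i+1}-\bar\tau_i=\mathbb E[\tau_{i+1}-\tau_i\mid Y_i,Y_{i+1}].$$
We write $\mathcal W_p(\widetilde X,X)$ for the $p$-Wasserstein distance between the two laws, for the uniform norm on $[0,T]$.

### Previous results

The scheme goes back to Étoré and Lejay [4]. The main theorem of Anagnostakis, Lejay and Villemonais [1] is
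$$\mathcal W_p(\widetilde X,X)\le C|\mathbf g|_X^{\delta}\qquad\text{for }\delta<\tfrac14\wedge\tfrac1p .$$
Anagnostakis [2] obtains the same exponent on metric graphs. For a related scheme with a fixed time step, Ankirchner, Kruse and Urusov [3] obtain every exponent below $\frac14$, for all $p$, under (1). These proofs embed the chain in the diffusion, and [3] shows that its embedding cannot beat $\frac14$. To my knowledge, $\frac14$ is the best exponent known for general diffusions.

For Brownian motion on $h\mathbb Z$, the theorem of Komlós, Major and Tusnády [5] gives $O(h\log(1/h))$. The couplings in [6, 7] concern other schemes, and require uniformly elliptic, regular coefficients and increments with smooth densities.

### New results

**Theorem 1.** Assume (1), and let $p\ge1$ and $\eta,T>0$. There are $C,\varepsilon_0>0$, depending only on $p,\eta,T,|x|,k_1$, with the following property. If $|\mathbf g|_X\le\varepsilon\le\varepsilon_0$, then $X$ and $\widetilde X$ can be coupled so that
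$$\mathbb P\Big(\sup_{t\le T}|X_t-\widetilde X_t|>\varepsilon^{1/2-\eta}\Big)\le C\varepsilon^p .$$
Moreover,
$$\mathcal W_p(\widetilde X,X)\le C\,\varepsilon^{1/2-\eta}.$$

**Proposition 2 (sharpness).**

(a) For every $X,x,T$ there is $c>0$ such that, for each small $\varepsilon$, some grid has $|\mathbf g|_X\le\varepsilon$ and $\mathcal W_1(\widetilde X,X)\ge c\sqrt\varepsilon$.

(b) For sticky Brownian motion, $m=2\,dy+\kappa\delta_0$ with $\kappa>0$, started at $0$, the grid $h\mathbb Z$ has $|\mathbf g|_X\asymp h$ and $\mathcal W_1(\widetilde X,X)\ge c\sqrt h$ for small $h$.

For the tuned grids of [1], where $|\mathbf g|_X\le C|\mathbf g|^2$, Theorem 1 gives the rate $|\mathbf g|^{1-\eta}$ for every $\eta>0$. So the exponent $\frac12\wedge\frac2p$, described in [1] as optimal for $p\le4$, improves to $1$. I do not know whether the factor $\varepsilon^{-\eta}$ can be replaced by a logarithm.

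### Method

As in Lindeberg's method, we replace random durations by their means one piece at a time. Each replacement delays the future by a centred amount of order $\varepsilon$. In the embedding these delays add up to $\sqrt\varepsilon$, which causes the spatial error $\varepsilon^{1/4}$.

We instead absorb each delay into a small change of the *law* of the future path. We then push this change to coarser scales and later times, until it lies beyond $T$. Up to factors $\varepsilon^{-\eta}$, this requires local modifications of size $\sqrt\varepsilon$, which affect the path a time $t$ later with probability $\varepsilon/t$. These probabilities sum to a logarithm. The use of many scales is in the spirit of [5].

## 2. Standard facts

Fix a locally finite set of points. The *word* of a path is the sequence of these points that it visits, without immediate repetitions. The visit times cut the path into an initial segment and *steps*. Given the word, these pieces are independent, and the law of a step depends only on its endpoints. We also use the following facts.

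**(F1)** $X$ is a Brownian motion with local times $\Lambda$, time-changed by the inverse of $\frac12\int\Lambda_t^y\,m(dy)$ [8]. Under (1), $d\langle X\rangle_t\le 2k_1^{-1}(1+X_t^2)\,dt$. Hence $\mathbb E\sup_{s\le t}|X_s|^q\le Ce^{Ct}$ for every $q$.

**(F2)** If $\tau$ is the exit time of an interval $U$ and $b$ is an endpoint of $U$, then
$$\mathbb E[\tau^k\mid X_\tau=b]\le k\,|U|\,m(U)\,\mathbb E[\tau^{k-1}\mid X_\tau=b]\qquad(k\ge1).$$
See [1, §4.1]. Consequently, if $\tau$ is the total duration of a set of $\mathbf g$-steps chosen from the word, and $\bar t=\mathbb E[\tau\mid\text{word}]$, then
$$\mathbb E[e^{\tau/(2\varepsilon)}\mid \text{word}]\le e^{\bar t/\varepsilon}. \tag{2}$$

**(F3)** Start at $y\in U$. The last visit to $y$ before leaving $U$ is independent of the final excursion. It has density $p_t(y,y)/G(y,y)$, where $p_t$ is the killed transition density with respect to $m$ and $G=\int_0^\infty p_t\,dt$ [8, Ch. II]. This density is nonincreasing, by the spectral theorem.

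**(F4)** For a Poisson process $\mathcal N$ with intensity $\nu$ and a bounded functional $F$,
$$\operatorname{Var}F(\mathcal N)\le\mathbb E\int\big(F(\mathcal N+\delta_v)-F(\mathcal N)\big)^2\,\nu(dv).$$
See [9].

## 3. A hierarchy of grids

In Sections 3–6, fix integers $J\ge10$ and $M\ge2$, and a number $A>0$. Let $\varepsilon$ be small, and let $K$ be the power of $2$ in $[\varepsilon^{-1/J},2\varepsilon^{-1/J})$. In these sections $X$ is a diffusion on $\mathbb R$ with
$$m(dy)\ge dy/K,\qquad m([y,y+1])\le\varepsilon^{-A}\quad\text{for all }y. \tag{3}$$
Its law is denoted by $P$. All estimates are uniform in $m$ and in the starting point. Put
$$\Delta_j=\varepsilon K^j,\qquad n=K^6,\qquad L=\lceil\log^3(1/\varepsilon)\rceil,\qquad \rho=K^5\sqrt\varepsilon .$$

Constants $c,C$ may depend on $J,M,A$. We use three conventions.

- $a\lesssim b$ means $a\le CL^Cb$.
- A quantity is *tiny* if it is $O(\varepsilon^q)$ for every $q$.
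- A quantity is *negligible* if it is $\lesssim\varepsilon^{-q}K^{-M}$, with $q$ depending **only on $J$**. We choose $M$ last.

For $0\le j\le J$, call a closed dyadic interval $I$ *$j$-small* if $|I|\,m(5I)\le\Delta_j$, where $5I$ is the concentric dilate. The maximal $j$-small intervals are the *$j$-edges*. Their endpoints, the *$j$-points*, define the *$j$-word* and the *$j$-steps*. By (3), the edges tile $\mathbb R$ and their lengths lie in $[c\varepsilon^{A+1},1/\varepsilon]$.

If $I$ is $j$-small, so are the two adjacent dyadic intervals of half its length. Also, its dyadic subintervals of length $|I|/K$ are $(j-1)$-small. This gives the following properties.

- Adjacent edges have length ratio at most $2$, so all transition probabilities are at least $1/3$.
- A $j$-edge $I$ is a union of $(j-1)$-edges of length at least $|I|/K$.
- A union $U$ of at most three consecutive $j$-edges satisfies $|U|\,m(U)\le5\Delta_j$.

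A $j$-point $y$ is *good* if, for some edge $I$ ending at $y$, the closed half of $I$ containing $y$ has mass at least $\Delta_j/(200|I|)$. A step is good if it starts at a good point.

**Lemma 3.**

(i) The expected number of $j$-steps needed to reach a good point is $O(\log(1/\varepsilon))$.

(ii) Given its endpoints, the duration of a good $j$-step is a sum of two independent nonnegative variables, one of which has density at least $c/\Delta_j$ on $[0,c\Delta_j]$.

*Proof.* (i) The dyadic parent of an edge $I$ is not small, so $m(11I)>\Delta_j/(2|I|)$. Suppose that all edges meeting $11I$ have length at least $|I|/2$. Then there are at most $24$ of them, each of length at most $10|I|$, and the heaviest has a good endpoint. Otherwise some edge meeting $11I$ has length at most $|I|/4$, and we repeat the argument with that edge. This terminates, and shows that $I$ lies within $C|I|$ of a good point.

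Between consecutive good points $u<v$ there are therefore $O(1)$ edges in each dyadic range of distances from $\{u,v\}$, hence $O(\log(1/\varepsilon))$ edges in all. Let $y\in(u,v)$ have adjacent edges $I,I'$. The expected number of steps from $y$ before leaving $(u,v)$ is at most
$$\operatorname{dist}(y,\{u,v\})\,(|I|^{-1}+|I'|^{-1})\le C.$$
Sum over $y$.

(ii) Let $\gamma$ be the last visit to the starting point $y$. By (F3) and goodness,
$$\mathbb E\gamma=G(y,y)^{-1}\int G(y,v)^2\,m(dv)\ge c\Delta_j .$$
By (F2), $\mathbb E\gamma^2\le C\Delta_j^2$. Hence $P(c\Delta_j\le\gamma\le C\Delta_j)\ge c$. Since the density of $\gamma$ is nonincreasing, the claim follows. ∎

Call a path $\omega$ *typical* if it has the following properties. The first two are required for every $j\le J$, among the first $\varepsilon^{-3}$ $j$-steps.

- The initial segment and each step last at most $L\Delta_j$.
- Any $L$ consecutive steps include a good step, use at least two edges, and last at least $\Delta_j$ in total.
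- $|\omega_t-\omega_s|\le L\sqrt{K(|t-s|+\varepsilon)}$ for $s,t\le1/\varepsilon$.

Atypical paths have tiny probability, by (F2), Lemma 3 with the Markov property, and (F1) with (3). All times used below are $\lesssim n\Delta_J$, hence less than $1/\varepsilon$. On a typical path, distinct $j$-step times $t_i$ in this range satisfy
$$\sum_i\frac{\Delta_j}{\Delta_j+|t-t_i|}\lesssim1\qquad\text{for all }t. \tag{4}$$

From now on, **series in $z$ are formal and are taken modulo $z^{M+1}$**. The coefficient of $z^k$ in $Q$ is $Q_k$.

**Lemma 4.** Let $j\ge1$, and condition a good $j$-step, of duration $\tau$, on its endpoints. There is a function $s$ of its $(j-1)$-word, called its *score*, such that $|s|\le CL^M/\Delta_j$ and
$$\mathbb E[se^{z\tau}]=z\,\mathbb E[e^{z\tau}].$$

*Proof.* Put $u=\tau/\Delta_j$ and $v=\mathbb E[u\mid(j-1)\text{-word}]$. By (F2), all moments of $u$ and $v$ are bounded, and $\mathbb E(u-v)^2\le C/K$.

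By Lemma 3(ii), every polynomial $q$ of degree at most $M$ satisfies $\mathbb E\,q(u)^2\ge c\sum_k q_k^2$. Thus the matrix $(\mathbb Eu^{k+l})_{0\le k,l\le M}$ has a bounded inverse. For small $\varepsilon$, so does the nearby matrix $(\mathbb E[u^kv^l1_{v\le L}])$. We can therefore solve the $M+1$ required equations with $s=\Delta_j^{-1}1_{v\le L}\sum_l a_lv^l$ and bounded $a_l$. ∎

**Lemma 5.** Let $\alpha$ be a signed measure on $\mathbb R$ whose variation is bounded by a power of $1/\varepsilon$. Suppose that its moments of orders $0,\dots,M$ vanish and that
$$\int|u|^{M+1}\,|\alpha|(du)\lesssim\varepsilon^{-1}(K\Delta_2)^{M+1}.$$
Let $\beta$ be the law of a sum of independent variables, at least $n/2$ of which are durations of good $1$-steps given their endpoints. Then $\alpha*\beta$ has negligible variation.

*Proof.* Fix a smooth compactly supported probability density with finite Fisher information. By Lemma 3(ii), each good duration contains, with probability $c$, an independent summand with this density rescaled to $[0,c\Delta_1]$. Up to mass $e^{-cn}$, $\beta$ therefore has a convolution factor made of at least $cn$ such densities.

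Split them into $M+1$ groups of comparable size. By Stam's inequality [10], the convolution $\varphi$ of a group has Fisher information at most $C/(n\Delta_1^2)$. Hence
$$\|\varphi'\|_1\le C/(\sqrt n\,\Delta_1)=C/(K^2\Delta_2).$$
The $(M+1)$-st derivative of the whole factor thus has $L^1$ norm at most $C(K^2\Delta_2)^{-M-1}$. Taylor's formula gives $\|\alpha*\beta\|\lesssim\varepsilon^{-1}K^{-M-1}$. ∎

## 4. An isoperimetric lemma for words

Let $U=(a,b)$. Take a finite grid in $[a,b]$ containing $a$, $b$ and the starting point, with all gaps at least $d$. Let $\pi$ be the law of the word up to the exit from $U$, conditioned on a given exit point. This law does not depend on $m$.

An *insertion* $e=(w,i,y')$ consists of a word $w$, a non-final position $i$, and a neighbour $y'\in U$ of $w_i$. Put $e^-=w$. Let $e^+$ be the word obtained by replacing $w_i$ with the loop $w_i,y',w_i$.

**Lemma 6.** If $\phi$ is bounded and has $\pi$-mean zero, there are numbers $\Phi_e$ with
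$$\phi\,\pi=\sum_e\Phi_e(\delta_{e^+}-\delta_{e^-}),\qquad|\Phi_e|\le\frac{4|U|}d\,\|\phi\|_\infty\,\pi(e^-).$$

*Proof.* We first show that, if $F$ is the indicator of a set of words,
$$\operatorname{Var}_\pi F\le\frac{2|U|}d\sum_e\pi(e^-)\,|F(e^+)-F(e^-)|. \tag{5}$$

By symmetry, consider Brownian motion conditioned to exit at $b$. Its excursions below the running maximum, indexed by their level $y$, form a Poisson process. The intensity is $1_{\{\text{depth}<y-a\}}\,dy\,d\mathbf n$, where $\mathbf n$ is Itô's measure, with $\mathbf n(\text{depth}>r)=1/r$. Excursions of depth less than $d$ do not affect the word.

Contracting an excursion by $\lambda<1$ in space and $\lambda^2$ in time maps $\mathbf n$ to $\lambda\mathbf n$. In (F4), contract the added excursion repeatedly until it has no effect, and telescope. After a change of variables, the $k$-th term carries a factor $\lambda^k$. Mecke's formula then gives
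$$\operatorname{Var}_\pi F\le\frac1{1-\lambda}\,\mathbb E\,\#\{\text{excursions whose contraction by }\lambda\text{ changes }F\}. \tag{6}$$

Up to a time change, one contraction raises the path by at most $\zeta=(1-\lambda)|U|$. Take $\zeta<d/2$. A word is the chronological list of edge crossings. Such a raising can alter the crossings of an edge $[y,y^+]$ only at a *defect* of one of two kinds:

- an excursion above $y$ with maximum in $[y^+-\zeta,y^+)$, which may create a loop $y,y^+,y$;
- an excursion below $y^+$ with minimum in $[y-\zeta,y]$, which may destroy a loop $y^+,y,y^+$.

Given the word, gambler's ruin bounds the probability of each kind of defect at a given position by $2\zeta/d$. The probability of two or more defects is $O(\zeta^2)$, because the steps are conditionally independent and the word length has all moments. The number of excursions of depth at least $d$ is Poisson. By Hölder's inequality, paths with two or more defects therefore contribute $o(\zeta)$ to the expectation in (6).

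If there is exactly one defect, only the excursion containing its extremum can change the word. The change is one insertion or its inverse. Since $\pi(e^+)\le\pi(e^-)$, letting $\lambda\uparrow1$ proves (5).

Integrating (5) over level sets gives, for every bounded $F$,
$$|\pi(\phi F)|\le\frac{4|U|}d\,\|\phi\|_\infty\sum_e\pi(e^-)\,|F(e^+)-F(e^-)|.$$
The Hahn–Banach theorem, in $\ell^1$ with weights $\pi(e^-)$, now yields $\Phi$. This is the usual duality between flows and cuts. ∎

## 5. Moving a change of law across scales

### Currents

A *move* is a triple $(\omega,\omega',I)$. Here $I$ is a compact time interval of length at least $\varepsilon$, called the *window*. The paths $\omega,\omega'$ agree outside $I$ and satisfy $\|\omega-\omega'\|_\infty\le\rho$.

A *current* $\Gamma$ is a finite signed measure on moves. Its boundary is
$$\partial\Gamma=\Gamma(\omega'\in\cdot)-\Gamma(\omega\in\cdot).$$
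It has *load* $\ell$ if, for every $t$,
$$|\Gamma|(\omega\in\cdot\,,\ t\in I)\le\ell(t)P\qquad\text{and}\qquad|\Gamma|(\omega'\in\cdot\,,\ t\in I)\le\ell(t)P.$$
We write **$f\approx f'$ with load $\ell$** if $(f-f')P-\partial\Gamma$ has negligible variation for some such $\Gamma$. Relations can be added, and their loads then add. We use four further rules.

**(R1) Shifting.** By the strong Markov property, a relation can be applied to the path after a stopping time $\sigma$. The load becomes $\ell(t-\sigma)$. We write $\theta_\sigma$ for the shift.

**(R2) Invariant factors.** If $H(\omega)=H(\omega')$ for all moves of $\Gamma$, then $\partial(H\Gamma)=H\,\partial\Gamma$. So the relation can be multiplied by $H$. The load and the error are multiplied by at most $\|H\|_\infty$.

**(R3) Discarding atypical paths.** Every current below has marginal densities bounded by a power of $1/\varepsilon$. Removing the pairs in which $\omega$ or $\omega'$ is atypical therefore causes a tiny error. We always do this, so sizes, windows and loads need only be checked on typical paths.

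**(R4) Resampling.** Let $F$ be bounded and let $\mathcal G$ be a $\sigma$-field. Draw $\omega$ from $P$, redraw it given $\mathcal G$ to obtain $\omega'$, and weight the pair by $F(\omega')$. The boundary is $(F-\mathbb E[F\mid\mathcal G])P$. Thus $F\approx0$ with load $\|F\|_\infty$, provided that typical pairs are moves and $\|\mathbb E[F\mid\mathcal G]\|_1$ is negligible.

A step counts as *preserved* by a move if it is only translated in time.

### Charges

For $1\le j\le J$, let $S_j$ be the average of the scores of the first $n$ good $j$-steps. Set $S_j=0$ if these steps are not among the first $nL$, or if the average exceeds $L^{M+2}/(\sqrt n\,\Delta_j)$ in absolute value.

Given the $j$-word, the scores are independent and centred. By Hoeffding's inequality, this truncation occurs with tiny probability, so we may ignore it in identities. We always have
$$|S_j|\lesssim(K^2\Delta_{j+1})^{-1}. \tag{7}$$
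We call $S_j\circ\theta_\sigma$ a *$j$-charge*. By Lemma 4, it acts on moments of durations like an infinitesimal delay. Its *territory* consists of the first $N_j=(M+2)^jnL$ $j$-steps after $\sigma$. Note that
$$N_j\ge nL+(M+1)N_{j-1}. \tag{8}$$

Divide the first $(M+1)N_j$ $j$-steps into consecutive *$j$-zones* $0,1,\dots,M$, each of $N_j$ steps. Let $S_{j,i}$ be the charge whose territory is zone $i$. For a series $Q$, define the random variables
$$Q[j]=Q_0+\sum_{k=1}^MQ_k\,S_{j,1}\cdots S_{j,k},\qquad Q[j,\sigma]=Q[j]\circ\theta_\sigma .$$
Zone $0$ is left free for charges of lower level.

**Lemma 7.** Let $\sigma,\sigma'$ be $1$-step times whose indices are functions of the $1$-word. Suppose that $\sigma,\sigma'\lesssim n\Delta_j$ on typical paths, for some $j\ge1$. Then $S_1\circ\theta_\sigma\approx S_1\circ\theta_{\sigma'}$ with load $\lesssim1/\varepsilon$, and with windows ending at times $\lesssim n\Delta_j$. The moves preserve the $1$-word and all steps outside the two territories.

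*Proof.* Apply (R4) to the difference $F$ of the two charges. Let $\mathcal G$ record the $1$-word, the initial segment, the steps outside the territories, and the total duration $D$ of the steps inside them.

On typical paths, $D\lesssim n\Delta_1=K^7\varepsilon$. Resampling shifts the part between the territories by at most $D$, and leaves everything after them unchanged. So typical pairs differ by $\lesssim K^4\sqrt\varepsilon$ and are moves.

Given the word, $\|\mathbb E[F\mid\mathcal G]\|_1$ is the variation of the law of $D$ weighted by $F$. Now $F$ is an average of differences $s-s'$ of two scores. For each nonzero difference, let $\alpha$ be the law of the sum of the two durations, weighted by $s-s'$. By Lemma 4, its moments up to order $M$ vanish. Its absolute moment of order $M+1$ is $\lesssim\Delta_1^M$. The other steps of the territories supply $\beta$, and Lemma 5 applies. ∎

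### The induction

A *$j$-block* is specified by the interior $U$ of a union of two or three consecutive $j$-edges, a starting $j$-point in $U$, and an endpoint $b$ of $U$. Let $\tau$ be the exit time of $U$, and let $\mathcal E=\{X_\tau=b\}$. For a bounded function $f$ of the path up to $\tau$, put
$$\hat f(z)=\frac{\mathbb E[fe^{z\tau}\mid\mathcal E]}{\mathbb E[e^{z\tau}\mid\mathcal E]}.$$
By (F2), $|\hat f_k|\le C\|f\|_\infty\Delta_j^k$.

**Proposition 8.** The following statements hold for $2\le j\le J$. In each, the windows end at times $\lesssim n\Delta_j$.

**(A$_j$)** Let $f$ be a function of the $(j-1)$-word of a $j$-block, with $|f|\le1$. Then
$$1_{\mathcal E}f\approx1_{\mathcal E}\,\hat f[j-1,\tau]\qquad\text{with load}\ \lesssim\frac{n\Delta_j^2}{\varepsilon(\Delta_j+t)}.$$
The moves stay in $\mathcal E$. They preserve the $(j-1)$-word after $\tau$, and all steps beyond the $(j-1)$-zones following $\tau$.

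**(B$_j$)** For paths started at a $j$-point, $S_j\approx S_1$ with load $\lesssim1/\varepsilon$. The moves preserve the $j$-word and all steps outside the territory of $S_j$.

**(C$_j$)** Either let $\sigma=\tau=0$, or let $\sigma\le\tau$ be $j$-step stopping times whose indices are functions of the $j$-word, with $\tau\lesssim n\Delta_j$ on typical paths. If $|V_l|\lesssim\Delta_j^l$ and $|Q_k|\lesssim\Delta_{j+1}^k$, then
$$V[j-1,\sigma]\;Q[j,\tau]\approx(VQ)[j,\tau]\qquad\text{with load}\ \lesssim\Delta_j/\varepsilon .$$
The moves preserve the $j$-word and all steps beyond the $j$-zones following $\tau$.

*Proof.* Statement (B$_1$) is trivial. We prove (A$_2$) and three implications. Each implication multiplies the errors by a factor $\lesssim1/\varepsilon$, and we use fewer than $3J$ of them. So the errors stay negligible.

**Step 1: (A$_2$).** Apply (R4) to $F=1_{\mathcal E}(f-\hat f[1,\tau])$, which satisfies $|F|\lesssim1$. Let $\mathcal G$ record $\mathcal E$, the $1$-word after $\tau$, the time $D$ at which the zones end, and all later steps. As in Lemma 7, $D\lesssim n\Delta_1$ on typical paths, and typical pairs are moves. A load $\lesssim1$ on $[0,D]$ satisfies the required bound.

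Given $\mathcal E$ and the word after $\tau$, $F$ is an average of terms
$$f-\sum_{k=0}^M\hat f_k\,s_1\cdots s_k,$$
where $s_i$ is the score of one step in zone $i$. Let $\alpha$ be the law of $\tau$ plus the durations of these $M$ steps, weighted by such a term. By Lemma 4 and the definition of $\hat f$, its moments up to order $M$ vanish. The term is $\lesssim K^M$, so the absolute moment of order $M+1$ is $\lesssim K^M\Delta_2^{M+1}$. The other steps in the zones supply $\beta$, and Lemma 5 applies.

**Step 2: (A$_j$) and (B$_{j-1}$) imply (B$_j$).** Up to a tiny error,
$$S_j=\frac1n\sum_{i\le nL}\chi_is_i,$$
where $s_i$ is the score of step $i$ and $\chi_i$ indicates that it is one of the first $n$ good steps. Let $t_i$ be its starting time.

A step is a block, and $\hat s_i=z$. By (A$_j$), applied at time $t_i$ for both exit points, $s_i$ is equivalent to a single $(j-1)$-charge. By (B$_{j-1}$) and Lemma 7, that charge is equivalent to $S_1$.

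All these moves preserve the $j$-word, so (R2) lets us multiply by $\chi_i$. By (8), they preserve the steps outside the territory of $S_j$. Using $|s_i|\lesssim1/\Delta_j$ and (4), the total load is
$$\lesssim\frac1n\sum_{i\le nL}\Big(\frac{n\Delta_j}{\varepsilon(\Delta_j+|t-t_i|)}+\frac1\varepsilon\Big)\lesssim\frac1\varepsilon .$$

**Step 3: (B$_{j-1}$) and (B$_j$) imply (C$_j$).** Expand the product. By (7), the terms with coefficient $V_lQ_k$ and $k+l>M$ are $\lesssim K^{-2M}$, so we drop them.

In each remaining term, replace $S_{j-1,i}\circ\theta_\sigma$ by $S_{j,k+i}\circ\theta_\tau$, successively for $i=1,\dots,l$. Each replacement uses (B$_{j-1}$), Lemma 7 and (B$_j$).

By (8), the $(j-1)$-zones after $\sigma$ end before $j$-zone $1$ after $\tau$ begins. So all the territories involved are disjoint, and those of level $j-1$ come first. Each replacement therefore preserves the other factors, and (R2) applies. By (7), these factors together with $V_lQ_k$ are $\lesssim\Delta_j$. This gives the stated load.

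**Step 4: (A$_j$) and (C$_j$) imply (A$_{j+1}$).** Fix a $(j+1)$-block and $f$. Let $W$ be the $j$-word of the block, let $\pi$ be its law given $\mathcal E$, and put $\psi_w(z)=\mathbb E[e^{z\tau}\mid W=w]$.

*Decomposition into insertions.* Call $w$ *regular* if its length $|w|$ is at most $2L^3K$ and it never crosses one edge $L$ times in a row. Typical paths have regular words.

The $k$-th coefficient of $(f(w)-\hat f)\psi_w$ has $\pi$-mean zero and is bounded by $C(\Delta_{j+1}+|w|\Delta_j)^k$. It is thus $\lesssim\Delta_{j+1}^k$ on regular words. Irregular words contribute a tiny amount, because each moment of $|W|$ is bounded by a power of $K$.

Set this coefficient to zero on irregular words, recentre it, and apply Lemma 6, in which $|U|/d\le10K$. Then drop the insertions for which $e^-$ or $e^+$ is irregular. These changes cause tiny errors.

Slide each inserted loop to the end of the run of crossings of its edge. This does not change $e^\pm$, and it merges at most $L$ insertions into one. We may therefore assume that $y'\ne w_{i+1}$ in every insertion $e=(w,i,y')$.

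We obtain series $\Phi_e$ with $|\Phi_{e,k}|\lesssim K\Delta_{j+1}^k\,\pi(e^-)$ such that, on $\mathcal E$,
$$f(W)-\hat f=\sum_e\Phi_e\Big(\frac{1_{W=e^+}}{\pi(e^+)\,\psi_{e^+}}-\frac{1_{W=e^-}}{\pi(e^-)\,\psi_{e^-}}\Big), \tag{9}$$
up to coefficients that are tiny in $L^1$.

*Each insertion takes place in a $j$-block.* Write $y=w_i$ and $y''=w_{i+1}$. Consider the $j$-block that starts from $y$ at the $i$-th step time $t_i$, has interior points $y,y'$, and has exit point $y''$. Its exit time $\sigma$ satisfies $\sigma\le\tau$.

Let $\mathcal E_e$ be the event that $W$ begins with $w_0,\dots,w_i$, that this smaller block exits at $y''$, and that $W$ reads $w_{i+1},w_{i+2},\dots$ from then on. Let $g_-$ and $g_+$ be the indicators that the smaller block has $j$-word $(y,y'')$ and $(y,y',y,y'')$ respectively, each divided by its probability given the exit point. Then $g_\pm\le27$. By independence of steps,
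$$\frac{1_{W=e^\pm}}{\pi(e^\pm)}=\frac{1_{\mathcal E_e}\,g_\pm}{\pi(\mathcal E_e)},\qquad\psi_{e^\pm}=\hat g_\pm\,\mathbb E[e^{z\tau}\mid\mathcal E_e].$$

Put $Q^\pm=\Phi_e/(\pi(\mathcal E_e)\psi_{e^\pm})$. The summand in (9) equals $1_{\mathcal E_e}(g_+Q^+-g_-Q^-)$. Since $\pi(\mathcal E_e)\ge\pi(e^-)$,
$$|Q_k^\pm|\lesssim K\Delta_{j+1}^k,\qquad \hat g_+Q^+=\hat g_-Q^-. \tag{10}$$

*Cancellation.* Apply the linear map $Q\mapsto Q[j,\tau]$ to (9). The left side becomes $f-\hat f[j,\tau]$. On the right side, for each sign,
$$1_{\mathcal E_e}\,g\,Q[j,\tau]\ \approx\ 1_{\mathcal E_e}\,\hat g[j-1,\sigma]\,Q[j,\tau]\ \approx\ 1_{\mathcal E_e}\,(\hat gQ)[j,\tau]. \tag{11}$$
The first relation is (A$_j$), applied at time $t_i$. Its moves preserve $\mathcal E_e$, and by (8) they preserve $Q[j,\tau]$. The second relation is (C$_j$), applied to $\hat g$ and $Q/K$. By (10), the two signs give the same final term, so they cancel.

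*The load.* Fix $i$ and the direction of the loop. The corresponding events $\mathcal E_e$ are disjoint, so (R2) treats all these insertions at once. There are $\lesssim K$ values of $i$, and $t_i\lesssim\Delta_{j+1}$ on typical paths. By (4), the first relations in (11) have total load
$$\lesssim\frac{Kn\Delta_j}\varepsilon\sum_i\frac{\Delta_j}{\Delta_j+|t-t_i|}\ \lesssim\ \frac{n\Delta_{j+1}}\varepsilon\cdot\frac{\Delta_{j+1}}{\Delta_{j+1}+t}.$$
The second relations have total load
$$\lesssim \frac{K^2\Delta_j}{\varepsilon}=\frac{n\Delta_{j+1}^2}{\varepsilon\, n\Delta_j},$$
supported on $t\lesssim n\Delta_j$. This obeys the same bound.

All the moves stay in $\mathcal E$, preserve the $j$-word after $\tau$, and preserve the steps beyond its zones. This proves (A$_{j+1}$). ∎

## 6. Absorbing one centred delay

**Lemma 9.** Let $u$ be centred, with $\mathbb E|u|^k\le C_k\varepsilon^k$ for all $k$. Let $\omega\sim P$ be independent of $u$. One can successively generate paths $\omega^0,\dots,\omega^N,\omega'$, with $\omega'\sim P$, such that the following hold outside an event of negligible probability.

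1. $\omega^0$ is typical, and $\omega^0(t)=\omega(t-u)$ for $t\ge t_*$, where $t_*\lesssim K^7\varepsilon$ is deterministic.
2. Each transition $\omega^r\to\omega^{r+1}$ is the identity or a move.
3. $\omega'=\omega^N$ on $[0,T]$.

Moreover, given everything generated before it, each transition in item 2 is a move whose window contains $t$ with probability
$$\lesssim\frac1N\cdot\frac{K^6\varepsilon}{\varepsilon+t}. \tag{12}$$

*Proof.* Let $V(z)=\mathbb Ee^{zu}$. Then $V_0=1$, $V_1=0$ and $|V_k|\le C\varepsilon^k$. By (7), after adding a tiny constant, $V[j]$ is a probability density with values in $[\frac12,2]$. Let $\nu_j$ be the corresponding law.

*From the delay to $\nu_1$.* Let $D$ be the end time of the $1$-zones, and condition on the $1$-word. The law of $u+D$ differs negligibly from the law of $D$ weighted by $V[1]$. Indeed, expand the charges into scores as in Step 1. For each term, the difference has vanishing moments up to order $M$, and Lemma 5 applies.

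A maximal coupling therefore gives $\omega^0\sim\nu_1$ such that, outside a negligible event, $\omega^0$ and $\omega$ have the same $1$-word and the same steps beyond the zones, and $D(\omega^0)=u+D(\omega)$. This proves item 1.

*From $\nu_1$ to $\nu_J$.* Because $V_1=0$, the series $(\Delta_j/\varepsilon)^2(V-1)$ satisfies the hypothesis of (C$_j$). Taking $Q=1$ and $\sigma=\tau=0$ gives $V[j-1]\approx V[j]$ with load $\lesssim\varepsilon/\Delta_j$, supported on $t\lesssim n\Delta_j$. Summing over $j$,
$$\nu_J-\nu_1=\partial\Gamma+\xi,$$
where $\Gamma$ has load $\lesssim K^6\varepsilon/(\varepsilon+t)$. The error $\xi$ has zero total mass, bounded density and negligible variation.

Reverse the moves of negative weight, so that $\Gamma\ge0$. Add the measure $\xi^-\otimes\xi^+/\|\xi^+\|$ of exceptional jumps, and call the sum $\Gamma'$. Then $\partial\Gamma'=\nu_J-\nu_1$.

Choose $N$ so large that the first marginal of $\Gamma'/N$ is at most $P/2$. Put $\mu_r=\nu_1+\frac rN(\nu_J-\nu_1)$, so that $\mu_r\ge P/2$. Couple $\mu_r$ with $\mu_{r+1}$ by using $\Gamma'/N$ and leaving the remaining mass fixed. The resulting Markov chain satisfies (12). Its expected number of exceptional jumps is $\|\xi^+\|$, which proves item 2.

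*From $\nu_J$ to $P$.* Given the $J$-word and the path up to the end of $J$-zone $0$, the untruncated products $S_{J,1}\cdots S_{J,k}$ have mean zero for $k\ge1$. On typical paths that zone lasts at least $n\Delta_J>T$. So the restrictions of $\nu_J$ and $P$ to $[0,T]$ differ by a tiny amount. A maximal coupling gives item 3. ∎

## 7. Proof of Theorem 1

Fix $J>\max(10,13/\eta)$. Put
$$R=K^{1/3},\qquad\delta=\varepsilon^{p+1},\qquad T'=2T+1,\qquad A=4p+5.$$
Call an event *likely* if its complement has probability at most $C\varepsilon^p$.

### Moments and the starting point

Let $i_*$ be the first index with $\bar\tau_{i_*}>T$. By (2),
$$\mathbb P(\tau_{i_*}-\tau_0>t)\le e^{(2T+2\varepsilon-t)/(2\varepsilon)}.$$
Similarly, $\mathbb Ee^{\tau_0/(2\varepsilon)}\le e$. The values of $\widetilde X$ on $[0,T]$ are values of $X$ on $[0,\tau_{i_*}]$. Splitting according to the integer part of $\tau_{i_*}$, and using (F1) and the Cauchy–Schwarz inequality, gives for small $\varepsilon$
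$$\mathbb E\sup_{t\le T}\big(|X_t|+|\widetilde X_t|\big)^{2p}\le C. \tag{13}$$

It is likely that $\tau_0\le L\varepsilon$, that $\tau_{i_*}\le T'$, and that $|X|<R$ on $[0,T']$. Also $m\ge dy/K$ on $\mathbb I\cap[-2R,2R]$. So it is likely that shifting $X$ by $\tau_0$ changes it by $\lesssim\sqrt{K\varepsilon}$ on $[0,T]$. By (1), $|Y_0-x|\le1$ for small $\varepsilon$. We may therefore assume that $x\in\mathbf g$.

### Reduction to (3)

Call a grid point $y$ a *trap* if $m([y-2\delta,y+2\delta]\cap\mathbb I)\ge\delta^{-3}$.

From a trap, the diffusion is likely to stay within $\varepsilon$ of $y$ for time $T'$. To see this, note that by (F1) the exit time is at least $\frac12\delta^{-3}$ times an average of Brownian local times $\Lambda^v$ with $|v-y|\le2\delta$. If the exit time is at most $T'$, then $\Lambda^v\le4T'\delta^3$ for at least half of the averaging measure. For each $v$, this has probability at most $2\delta/\varepsilon+C\delta^3/\varepsilon$. Markov's inequality gives the claim.

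Let $a\le x\le b$ be the nearest grid points that are traps or have absolute value at least $R$. They exist because $m$ is infinite near a finite inaccessible endpoint. By (1), $[a,b]\subset[-2R,2R]$. Define
$$m^*=1_{(a,b)}\,m+1_{\mathbb R\setminus(a,b)}\,dy+\delta^{-3}(\delta_a+\delta_b).$$
An interval of length $\delta$ in $(a,b)$ either contains a grid point that is not a trap, or lies in one cell. In both cases its mass is at most $\delta^{-3}$. Thus $m^*$ satisfies (3).

Let $X^*$ be the diffusion with speed measure $m^*$. Let $Z$ follow the STMCA until it hits $\{a,b\}$, and then continue as $X^*$. Couple $X$ with $X^*$, and $\widetilde X$ with $Z$, so that each pair agrees until it hits $\{a,b\}$. The preceding estimates show that each pair is likely to stay within $2\varepsilon$ on $[0,T]$. It remains to couple $X^*$ with $Z$.

### Replacing the durations

Group the $\mathbf g$-steps of $X^*$ into successive *chunks*. A chunk ends as soon as the sum $\bar t$ of its conditional mean durations reaches $\varepsilon$, or when the path hits $\{a,b\}$. There are no chunks after that hit. By (F2), $\bar t\le2\varepsilon$.

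Let $Z^k$ follow the STMCA for the first $k$ chunks, which end at time $\Theta_k$, and then continue as $X^*$. Then $Z^0=X^*$. For $k=\lceil T/\varepsilon\rceil+1$, $Z^k$ has the law of $Z$ on $[0,T]$.

To pass from $Z^k$ to $Z^{k+1}$, condition on the words of the first $k+1$ chunks. In $Z^k$, the last of these has duration $\bar t+u$, where $u$ satisfies the hypothesis of Lemma 9 by (2). The subsequent path $\omega$ is independent of $u$ and has law $P$. Apply Lemma 9 with fresh randomness, and attach $\omega^0,\dots,\omega^N,\omega'$ in turn at time $\Theta_{k+1}$. The final result has the law of $Z^{k+1}$.

There are $O(1/\varepsilon)$ stages. Choose $M$ so large that it is likely that no exceptional event occurs at any stage. We count as exceptional the events that the diffusion part of some $Z^k$ is atypical, or that a chunk lasts more than $L\varepsilon$. Otherwise, two kinds of change affect $[0,T]$.

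*The first change of each stage.* By item 1 of Lemma 9, replacing the chunk and attaching $\omega^0$ alters the path only on $[\Theta_k,\Theta_{k+1}+t_*]$. By typicality, the alteration is at most $\rho$. The $\Theta_k$ are $\varepsilon$-separated, except possibly the last. So each time lies in $\lesssim K^7$ of these intervals.

*The moves.* Fix $t$. By (12), the conditional probabilities of moves whose window contains $t$ have sum
$$\lesssim K^6\sum_k\frac\varepsilon{\varepsilon+|t-\Theta_k|}\lesssim K^6 .$$
This bound is deterministic. So the number $H_t$ of such moves satisfies $\mathbb Ee^{H_t}\le\exp(CL^CK^6)$, and $\mathbb P(H_t>K^7)$ is tiny. Take a union bound over $t\in\varepsilon\mathbb Z\cap[0,T+\varepsilon]$. Since windows have length at least $\varepsilon$, it is likely that no time in $[0,T]$ lies in more than $2K^7$ windows.

Each change has size at most $\rho$. After gluing the couplings, it is therefore likely that
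$$\sup_{t\le T}|X_t-\widetilde X_t|\lesssim K^7\rho=K^{12}\sqrt\varepsilon .$$
For small $\varepsilon$ this bound is below $\varepsilon^{1/2-\eta}$, which proves the first assertion. By (13) and the Cauchy–Schwarz inequality, the complementary event contributes at most $C(\varepsilon^p)^{1/(2p)}=C\sqrt\varepsilon$ to the $L^p$ norm. This proves the second. ∎

### Boundaries and general scale

Theorem 1 also covers the boundary schemes of [1, §2.4]. An absorbing endpoint is declared a trap, and the proof is unchanged.

For a reflecting endpoint, reflect $m$ and $\mathbf g$ across it, doubling any boundary atom. If both endpoints reflect, extend periodically. This preserves (1) with a new constant and multiplies $|\mathbf g|_X$ by at most $4$. The original diffusion and chain are the images of the new ones under a $1$-Lipschitz folding map.

For a general scale function $s$, apply the theorem to $s(X)$. If $s(X)$ satisfies (1) and $s^{-1}$ is $\alpha$-Hölder, this gives every rate below $\alpha/2$. For skew Brownian motion, $\alpha=1$.

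## 8. Proof of Proposition 2

(a) By Lebesgue's differentiation theorem, there is $y>x$ in $\mathbb I$ with $m([y-r,y+r])\le Cr$ for small $r$. Take consecutive grid points $y$ and $y+h$, with $h=c\sqrt\varepsilon$. Make the rest of the grid fine enough that $|\mathbf g|_X\le\varepsilon$.

With probability bounded below as $h\to0$, $X$ hits $y+h/2$ before time $T$. At that moment its distance from the grid is $h/2$, under any coupling.

(b) The chain remains at $0$ for longer than $\kappa h/2$ at each visit. So it cannot take strictly opposite signs at two times less than $\kappa h/2$ apart.

Put $r=\sqrt h$. After $X$ first hits $\pm r$, divide its path into trials. Each trial runs from $\pm r$ to $0$, and then until the exit from $(-r,r)$. Call a trial successful if it ends on the opposite side and lasts less than $\kappa h/2$. A success completed before $T$ forces a uniform error of at least $r$, under any coupling.

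Up to sign, the trials are i.i.d. By Brownian scaling, a trial lasts $hH+\kappa r\Lambda/2$. Here $H$ and $\Lambda$ are the duration and the local time at $0$ of a Brownian trial with $r=1$, and $\Lambda$ is a standard exponential variable.

Success requires $\Lambda<r$, which has probability at most $r$. Conversely, by excursion theory, the probability that $\Lambda<r/2$, $H<\kappa/4$ and the exit is on the opposite side is at least $cr$. Also, the duration of a trial truncated at $T$ has mean $O(r)$, and so does the initial hitting time.

Hence, for a small constant $c'$ and each $i\le c'/r$, the first $i-1$ trials all fail and end before $T/2$ with probability at least $\frac12$. Summing over the index of the first success shows that a success occurs before $T$ with probability bounded below. Thus $\mathcal W_1\ge c\sqrt h$. ∎

## References

1. A. Anagnostakis, A. Lejay, D. Villemonais, *General diffusion processes as limit of time-space Markov chains*, Ann. Appl. Probab. 33 (2023), 3620–3651; arXiv:2206.03713.
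2. A. Anagnostakis, *General diffusions on metric graphs as limits of space-time Markov chains*, arXiv:2507.23724, version of October 2026.
3. S. Ankirchner, T. Kruse, M. Urusov, *Wasserstein convergence rates for random bit approximations of continuous Markov processes*, J. Math. Anal. Appl. 493 (2021), 124543.
4. P. Étoré, A. Lejay, *A Donsker theorem to simulate one-dimensional processes with measurable coefficients*, ESAIM Probab. Stat. 11 (2007).
5. J. Komlós, P. Major, G. Tusnády, *An approximation of partial sums of independent RV's, and the sample DF. I*, Z. Wahrsch. Verw. Gebiete 32 (1975).
6. A. Alfonsi, B. Jourdain, A. Kohatsu-Higa, *Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme*, Ann. Appl. Probab. 24 (2014), 1049–1080.
7. V. Konakov, D. Kucher, E. Mammen, *Strong invariance principles for diffusions, Markov chains and their perturbations*, arXiv:2606.11142.
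8. A. Borodin, P. Salminen, *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed., Birkhäuser, 2002.
9. G. Last, M. Penrose, *Poisson process Fock space representation, chaos expansion and covariance inequalities*, Probab. Theory Related Fields 150 (2011).
10. A. J. Stam, *Some inequalities satisfied by the quantities of information of Fisher and Shannon*, Information and Control 2 (1959).
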